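\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{setspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\qed}{\hskip 1.3em\hfill\rule{6pt}{6pt}}
\newenvironment{proof}{\noindent{\it Proof.}}{\qed\vspace*{2ex}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\mE}{\mathbb{E}}
\begin{document}

\title{\huge\bf On Tur\'an exponents of rooted bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Bukh and Conlon, large powers of a balanced rooted bipartite graph of density $\rho$ have Tur\'an number $\Omega(n^{2-1/\rho})$. Matching upper bounds are known for a number of rooted graphs whose non-root vertices span a forest, and bounds of this kind led to the recent solution of the rational exponents conjecture. We prove the matching upper bound for \emph{every} rooted bipartite graph, once enough leaves have been attached to each non-root vertex as extra roots. Polynomially many leaves suffice.

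In particular, let $F$ be any bipartite graph. Replace each vertex of $F$ by a copy of $K_{s,t}$ and each edge by the identity matching between the parts of size $t$. If $s$ is large in terms of $F$ and $t$ is large in terms of $s$, then the resulting graph has Tur\'an number $\Theta(n^{2-1/(s+m(F))})$, where $m(F)$ is the maximum ratio of edges to vertices in a subgraph of $F$. We do not assume that $F$ satisfies Sidorenko's inequality.
\end{abstract}

\section{Introduction}

For a graph $H$, the Tur\'an number $\ex(n,H)$ is the largest number of edges that an $n$-vertex graph can have without containing $H$ as a subgraph. If $H$ is bipartite, then even the order of magnitude of this function is rarely known; it is unknown for $C_8$, for $K_{4,4}$ and for the cube. The survey of F\"uredi and Simonovits \cite{FS} gives an account of the subject.

Erd\H{o}s and Simonovits (see \cite{Erdos}) conjectured that each rational $r\in(1,2)$ is a \emph{Tur\'an exponent}, meaning that $\ex(n,H)=\Theta(n^r)$ for some graph $H$. This was proved in 2026, and we refer to Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake and Yepremyan \cite{CJ+} for the proof and its history. The proof builds one special graph for each $r$. It leaves the problem of finding the exponent of a graph that is prescribed in advance.

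The most general source of tight lower bounds for this problem is the random algebraic construction of Bukh and Conlon \cite{BC}. It applies to powers of arbitrary rooted bipartite graphs, whereas the known matching upper bounds concern tree-like ones. Our main theorem shows that the construction is optimal for every rooted bipartite graph with sufficiently many pendant roots, whatever the rest of the graph looks like. We give the background and the precise statements in the next two subsections.

\subsection{Rooted powers and the bound of Bukh and Conlon}

A \emph{rooted graph} is a graph $H$ with a set $R\subsetneq V(H)$ of \emph{roots}. Roots may be adjacent to each other. We write $I=V(H)\setminus R$. The \emph{$t$th power} $H^t$ is formed from $t$ disjoint copies of $H$ by identifying the $t$ copies of each root. For $U\subseteq I$, let $e[U]$ be the number of edges with one end in $U$ and the other end in $U\cup R$. Define
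\[
\rho(H)=\frac{e[I]}{|I|}\qquad\mbox{and}\qquad \rho^*(H)=\max_{\emptyset\neq U\subseteq I}\frac{e[U]}{|U|}.
\]
We call $H$ \emph{balanced} if $\rho^*(H)=\rho(H)$. Equivalently, every $S\subseteq I$ meets at least $\rho(H)|S|$ edges.

The following theorem was stated for trees in \cite{BC}. The form below is from \cite[Lemma 2.3]{KKL} and \cite[Section 2.1]{CJ+}.

\begin{theorem}{\rm(\cite{BC})}\label{thm:BC}
Let $H$ be a balanced rooted bipartite graph with at least one root and $\rho(H)\geq 1$. Then $\ex(n,H^t)=\Omega(n^{2-1/\rho(H)})$ for every sufficiently large $t$.
\end{theorem}

If $H$ is not balanced, we can apply the theorem to $H[U\cup R]$ for a set $U$ attaining $\rho^*(H)$, since this rooted graph is balanced. Thus, provided that $R\neq\emptyset$ and $\rho^*(H)\geq1$, we have
\begin{equation}\label{eq:lower}
\ex(n,H^t)=\Omega\big(n^{2-1/\rho^*(H)}\big)
\end{equation}
for all large $t$. This suggests the following question.

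\begin{question}\label{question}
For which rooted bipartite graphs $H$ is the bound \eqref{eq:lower} tight?
\end{question}

Bukh and Conlon \cite{BC} conjectured that it is tight for balanced trees. Jiang, Ma and Yepremyan \cite{JMY} proved this for double stars and for the $3$-comb. Many other trees were treated in \cite{CJ,CJL,Janzer,JJM,JLY,JQ,KKL}. The closest result to ours is a recent theorem of Liu and Dai \cite{LD}: the bound is tight for every balanced tree, rooted at its leaves, in which each non-root vertex has at least two root neighbours. The rooted graphs used in \cite{CJ+} are not trees, but there, as in all the results just listed, the non-root vertices span a forest.

There is a reason for this restriction. The exponent in \eqref{eq:lower} is the point at which a random graph begins to have more copies of $H$ than choices for the roots. An arbitrary graph contains at least as many copies of a tree as a random graph of the same density, up to a constant factor. The corresponding statement for all bipartite graphs is essentially Sidorenko's conjecture, which is false \cite{OAI}. So for a general $H$ it is not even clear that some choice of the roots has two extensions, and we need $t$ disjoint ones.

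\subsection{Arbitrary rooted graphs}

A root is \emph{pendant} if it has degree one and its neighbour is not a root. Let $c(H)$ be the number of vertices of $H$ that are not pendant roots. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $H$ be a rooted bipartite graph with $\rho^*(H)\geq 10^4(c(H)+2)^6$. Then
\[
\ex(n,H^t)=O\big(n^{2-1/\rho^*(H)}\big)
\]
for every $t\geq 1$. Hence $\ex(n,H^t)=\Theta(n^{2-1/\rho^*(H)})$ for every sufficiently large $t$.
\end{theorem}

Some lower bound on $\rho^*(H)$ that grows with $c(H)$ is needed. Indeed, let $a\geq2$ and $b>(a-1)!$, and let $H$ consist of a copy of $K_{a,b}$ on the non-root vertices and a single pendant root. Then $\rho^*(H)<a$, and $\rho^*(H)$ is close to $a$ when $b$ is large, but $\ex(n,H^t)=\Omega(n^{2-1/a})$ by \cite{ARS}.

Let $H_{+s}$ be obtained from $H$ by attaching $s$ new pendant roots to every non-root vertex. This operation raises $\rho^*$ by exactly $s$ and does not increase $c$. So every rooted bipartite graph eventually satisfies the hypothesis of Theorem \ref{thm:main}.

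\begin{corollary}\label{cor:eventual}
Let $H$ be any rooted bipartite graph and let $s\geq 10^4(v(H)+2)^6$. Then for every sufficiently large $t$,
\[
\ex\big(n,(H_{+s})^t\big)=\Theta\big(n^{2-1/(s+\rho^*(H))}\big).
\]
\end{corollary}

The case in which $H$ has no roots is already of interest. For a bipartite graph $F$, let $m(F)$ be the maximum of $e(F')/v(F')$ over the non-empty subgraphs $F'$ of $F$. Let $F_{s,t}$ be the graph obtained by replacing each vertex of $F$ by a copy of $K_{s,t}$ and, for each edge $uv$ of $F$ and each $i\in[t]$, joining the $i$th vertices of the parts of size $t$ at $u$ and at $v$.

\begin{corollary}\label{cor:F}
For every bipartite graph $F$, every $s\geq10^4(v(F)+2)^6$ and every sufficiently large $t$,
\[
\ex(n,F_{s,t})=\Theta\big(n^{2-1/(s+m(F))}\big).
\]
\end{corollary}

When $F$ is a single vertex, $F_{s,t}$ is $K_{s,t}$. When $F$ is an edge, it is the power of the double star, whose exponent $2-\frac{2}{2s+1}$ was found in \cite{JMY} for all $s\geq2$. Corollary \ref{cor:F} also gives, for instance, the exponent $2-\frac{2}{2s+d}$ when $F$ is the $d$-dimensional cube and $2-\frac{a+b}{s(a+b)+ab}$ when $F=K_{a,b}$. It applies equally to the counterexamples to Sidorenko's conjecture. In this respect it resembles the theorem of Conlon and Lee \cite{CL} that every bipartite graph has a blow-up satisfying Sidorenko's inequality.

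Theorem \ref{thm:main} does not answer Question \ref{question} when the density is small. In particular, it does not settle the conjecture of Bukh and Conlon, and for trees rooted at their leaves the condition of Liu and Dai is much weaker than ours. What is new is that the graph spanned by the non-root vertices, and the way it is attached to the non-pendant roots, are arbitrary.

\subsection{The method}

Suppose that each non-root vertex has at least $s$ pendant roots, and that the host graph has $n$ vertices and density $p$. We greedily cover its vertices by common neighbourhoods of $s$-sets, which we call boxes, always taking a largest one. If the $t$ copies of a non-root vertex all lie in one box, then $s$ of its pendant roots are taken care of. We may therefore delete these roots and look for the remaining small graph inside the boxes.

Say that the boxes are $L$ times larger than the random value $np^s$. A large $L$ gives us extra room. On the other hand, the greedy choice shows that \emph{every} set of at most $s$ vertices has at most $O(L^2)$ times its expected number of common neighbours. Taking high moments turns this into control of the relevant subgraph counts, from above and below, up to a factor $L^{o(1)}$ as $s\to\infty$. The gain of $L$ then pays for a failure of Sidorenko's inequality. It also lets us choose sizes for the boxes so that copies which agree on some but not all of the non-root vertices are rare.

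Separating off substructures that have too many copies is a standard theme in this area; see \cite{CJL,JJM}. Our lower bound on subgraph counts starts from the dependent random choice argument of Conlon, Fox and Sudakov \cite{CFS}.

The paper is organized as follows. Section 2 contains three lemmas and fixes the notation. In Section 3 we construct the boxes. In Section 4 we count subgraphs. In Section 5 we prove Theorem \ref{thm:main}.

\section{Preliminaries}

A \emph{sunflower} is a family of distinct sets any two of which have the same intersection, called the \emph{kernel}.

\begin{lemma}{\rm(Erd\H{o}s and Rado \cite{ER})}\label{lem:sunflower}
Any family of more than $f!\,k^f$ sets, all of the same size at most $f$, contains a sunflower with $k$ members.
\end{lemma}

The next lemma is the fractional form of Hakimi's orientation theorem \cite{Hakimi}. It follows at once from the max-flow min-cut theorem.

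\begin{lemma}\label{lem:orient}
Let $F$ be a graph and let $\gamma_v\geq0$, $v\in V(F)$, be reals with $e(F[U])\leq\sum_{v\in U}\gamma_v$ for all $U\subseteq V(F)$. Then there are reals $\sigma(v,e)\geq0$, for $v\in e\in E(F)$, such that $\sigma(u,e)+\sigma(v,e)=1$ for each edge $e=uv$ and $\sum_{e\ni v}\sigma(v,e)\leq\gamma_v$ for each vertex $v$.
\end{lemma}

Fix a bipartite graph with parts $X$ and $Y$. For a graph $J$ with an ordered bipartition $(A,B)$, let $\tau(J)$ be the probability that a uniformly random map sending $A$ to $X$ and $B$ to $Y$ is a homomorphism. Let $J^{[k]}$ be obtained from $J$ by adding $k$ new vertices to $B$ and joining each of them to all of $A$. The first part of the following lemma is due to Conlon, Fox and Sudakov \cite{CFS}. We include the proof because our two parts will have different sizes.

\begin{lemma}\label{lem:drc}
Suppose that the edge density between $X$ and $Y$ is $q>0$, and that $A$ and $B$ are non-empty. Then there is a constant $c_J>0$ such that
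\[
\tau(J)\geq\tau(J^{[1]})\geq c_J\,q^{e(J)+|A|}.
\]
Moreover, $\tau(J^{[1]})^k\leq\tau(J)^{k-1}\tau(J^{[k]})$ for every $k\geq1$.
\end{lemma}

\begin{proof}
For $x\in X^A$ and $S\subseteq A$, let $\nu_S(x)$ be the proportion of vertices of $Y$ that are adjacent to $x_u$ for all $u\in S$. Put $\Phi=\prod_{v\in B}\nu_{N(v)}$. For uniformly random $x$ we have $\tau(J)=\mE\,\Phi$ and $\tau(J^{[k]})=\mE\,\Phi\nu_A^k$. So $\tau(J)\geq\tau(J^{[1]})$, and the last assertion is H\"older's inequality.

Now write $d(y)=|N(y)|/|X|$. Choose $y\in Y$ with probability proportional to $d(y)$, and then choose the $x_u$ independently and uniformly from $N(y)$. With probability at least $1/2$ we have $d(y)\geq q/2$. On this event, for non-empty $S\subseteq A$, the density of $(y,x_S)$ with respect to the uniform measure is at most $d(y)^{1-|S|}/q\leq 2^{|A|}q^{-|S|}$. Hence the probability that $d(y)\geq q/2$ and $\nu_S(x)<\varepsilon q^{|S|}$ is at most $2^{|A|}\varepsilon$. Take $\varepsilon=2^{-|A|}/(4|B|)$ and apply this to the sets $N(v)$. With probability at least $1/4$, we have both $d(y)\geq q/2$ and $\Phi(x)\geq\varepsilon^{|B|}q^{e(J)}$. By the density bound for $S=A$, the pairs $(y,x)$ with these two properties and with all $x_u\in N(y)$ have uniform measure at least $2^{-|A|-2}q^{|A|}$. The lower bound on $\tau(J^{[1]})$ follows.
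\end{proof}

We now fix the setting for the rest of the paper. Let $H$ and $t$ be as in Theorem \ref{thm:main}, and put $\rho=\rho^*(H)$ and $f=c(H)+2$. Thus $f\geq3$, $\rho\geq10^4f^6$, and
\begin{equation}\label{eq:density}
e[U]\leq\rho|U|\qquad\mbox{for all }U\subseteq I.
\end{equation}
It is enough to prove the upper bound for a larger rooted graph, and we enlarge $H$ in two steps.

First fix a bipartition of $H$. Add one new non-root vertex to each part, and join it to all non-root vertices of the other part, including the other new vertex. The new vertices have degree less than $f$, so \eqref{eq:density} still holds. Now $F:=H[I]$ is connected and has an edge, and at most $f$ vertices are not pendant roots.

Next let $D_v$ be the number of roots adjacent to $v\in I$. If $D_v\leq\rho-f$, then attaching a pendant root to $v$ preserves \eqref{eq:density}, because $v$ still has degree at most $\rho$ afterwards. So we may assume that $\rho-f<D_v\leq\rho$ for all $v\in I$.

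Let $s=\lfloor\rho\rfloor-2f$. Each $v\in I$ is adjacent to fewer than $f$ non-pendant roots, and hence to at least $s$ pendant roots. Let $H_0$ be obtained from $H$ by deleting $s$ pendant roots at each $v\in I$, and let $R_0$ be its root set. The number of roots of $H_0$ adjacent to $v$ is $r_v=D_v-s$, and
\begin{equation}\label{eq:rv}
f<r_v\leq 2f,\qquad r_v\leq\rho-s.
\end{equation}
So $H_0$ has at most $3f^2$ vertices, at most $3f^2$ edges and maximum degree at most $3f$. Let $(A,B)$ be its bipartition, and write $I_A=I\cap A$ and $I_B=I\cap B$.

We will use the constants
\[
\theta=\frac1{26f^2},\qquad \delta=\frac{\theta}{8f},\qquad h=\frac{16f^2}{\delta}=3328f^5.
\]
Note that $3fh\leq s$. Implicit constants depend only on $H$ and $t$. We take $K$ sufficiently large in terms of $H$ and $t$, and then $n$ sufficiently large in terms of $H$, $t$ and $K$. Finally, put
\[
p=(K/n)^{1/\rho},\qquad \kappa=1/p,\qquad Z=\kappa^{13f^2},
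\]
so that $n=K\kappa^\rho$. We will show that every $n$-vertex graph with at least $40pn^2=40K^{1/\rho}n^{2-1/\rho}$ edges contains $H^t$.

\section{Covering by common neighbourhoods}

In this section we construct the boxes. The two sides of the host graph may have boxes of very different sizes, so we need two parameters $M$ and $M'$. They measure the room that we have on the two sides, and they also bound all the codegrees. Logarithms are to base $2$.

\begin{lemma}\label{lem:boxes}
Every $n$-vertex graph with at least $40pn^2$ edges has a bipartite subgraph $G$ with the following property. There are sets $X$ and $Y$ in opposite parts of $G$, each partitioned into sets called boxes, an integer $m$ with $|Y|\leq m\leq n$, and reals $K\leq M\leq M'\leq n$, such that:
\begin{enumerate}
\item[{\rm(i)}] $m\geq p^2n$ and $e(X,Y)\geq pnm/\log M$.
\item[{\rm(ii)}] $X$ has at most $n/(M\kappa^{\rho-s})$ boxes, $Y$ has at most $m/(M'\kappa^{\rho-s})$ boxes, and each box has at most $\kappa^{30f^2}$ vertices.
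\item[{\rm(iii)}] For each box $D$ there is a set $W_D$ of $s$ vertices, each adjacent to all of $D$. The sets $W_D$ are disjoint from each other and from $X\cup Y$.
\item[{\rm(iv)}] If $M<Z$, then any $\ell\leq s$ distinct vertices of $Y$ have at most $M^2np^\ell$ common neighbours in $X$.
\item[{\rm(v)}] If $M'<Z$, then any $\ell\leq s$ distinct vertices of $X$ have at most $(M')^6mp^\ell$ common neighbours in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a bipartite subgraph with at least half of the edges, and repeatedly delete vertices of degree less than $4pn$. This leaves a graph $G$ with at least $16pn^2$ edges and minimum degree at least $4pn$. Let $g=np^s=K\kappa^{\rho-s}$, and note that $g\geq\kappa^{2f}$.

Initially, no vertex is \emph{covered} and no vertex is \emph{used}. At each step, choose a set $Q$ of $s$ unused vertices whose number $z$ of uncovered common neighbours is as large as possible. If $z<g$, then stop. Otherwise let $D$ consist of $\min\{z,\lceil Z^2g\rceil\}$ of these common neighbours. Call $D$ a \emph{block}, put $W_D=Q$, and declare the vertices of $D$ covered and those of $Q$ used.

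The blocks are disjoint and have at least $g$ vertices each. So the final set $W$ of used vertices has size at most $sn/g\leq pn$. In particular, every vertex $x$ has $z_x\geq3pn$ neighbours outside $W$.

\medskip

{\bf Claim 1.} At least $13pn^2$ edges have both ends covered and outside $W$.

\medskip

{\noindent\it Proof of Claim 1.} Let $T$ be the set of vertices that are never covered. A uniformly random $s$-subset of $V(G)\setminus W$ lies in $N(x)$ with probability at least $((z_x-s)/n)^s\geq(z_x/2n)^s$. By the stopping rule and convexity,
\[
np^s=g>\sum_{x\in T}\Big(\frac{z_x}{2n}\Big)^s\geq n\Big(\frac1{2n^2}\sum_{x\in T}z_x\Big)^s.
\]
So fewer than $2pn^2$ edges meet $T$ and avoid $W$. At most $pn^2$ edges meet $W$, and the claim follows. \qed

\medskip

For $i\geq0$, let $L_i=2^{2^i-1}$. Then $L_0=1$, $L_{i+1}=2L_i^2$, and $2^i=\log(2L_i)\leq L_i$. We say that a block $D$, and each of its vertices, has \emph{level} $i$ if $L_ig\leq|D|<L_{i+1}g$.

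\medskip

{\bf Claim 2.} If $KL_i<Z$, then any $\ell\leq s$ distinct vertices outside $W$ have at most $2L_i^2np^\ell$ common neighbours of level $i$.

\medskip

{\noindent\it Proof of Claim 2.} We may assume that some block has level $i$. When the first such block was chosen, all vertices of level $i$ were uncovered. This block has fewer than $L_{i+1}g\leq Z^2g$ vertices, so its size was the maximum $z$ at that step. Hence every $s$-set outside $W$ has fewer than $2L_i^2np^s$ common neighbours of level $i$.

Now let $T$ be the set of common neighbours of level $i$ of the given $\ell$ vertices. Extend these $\ell$ vertices to an $s$-set outside $W$, uniformly at random. Each vertex of $T$ is adjacent to the whole $s$-set with probability at least $((3pn-s)/n)^{s-\ell}\geq p^{s-\ell}$. Therefore $|T|p^{s-\ell}<2L_i^2np^s$. \qed

\medskip

Assign each edge of Claim 1 to an end of smallest level. Since $2\sum_{i\geq0}2^{-i-2}=1$, there are a part of $G$ and a level $i$ such that the set $X$ of vertices of level $i$ in that part, outside $W$, is assigned $E\geq2^{1-i}pn^2$ edges. For $j\geq i$, let $m_j$ be the number of vertices of level $j$ in the other part, and let $E_j$ be the number of these $E$ edges that end at level $j$. Since $\sum_{j\geq i}(m_j/(2n)+2^{-j-2})\leq1$, there is a $j\geq i$ with $E_j\geq E\,(m_j/(2n)+2^{-j-2})$. Let $Y$ be the set of vertices of level $j$ in the other part, outside $W$, and put
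\[
m=m_j,\qquad M=KL_i,\qquad M'=KL_j.
\]
Then
\begin{equation}\label{eq:eXY}
e(X,Y)\geq2^{-i}pnm\qquad\mbox{and}\qquad e(X,Y)\geq2^{-i-j-1}pn^2.
\end{equation}
The boxes are the non-empty intersections of the blocks with $X$ and with $Y$, and each box inherits the set $W_D$ of its block.

We have $M'\leq L_jg\leq n$, $2^i\leq\log M$ and $2^j\leq\log n$. So (i) follows from \eqref{eq:eXY} and $e(X,Y)\leq nm$. Statement (ii) holds because $L_ig=M\kappa^{\rho-s}$, $L_jg=M'\kappa^{\rho-s}$ and $\lceil Z^2g\rceil\leq\kappa^{30f^2}$. Statement (iii) holds by construction, and (iv) follows from Claim 2.

Finally, suppose that $M'<Z$. Claim 2 with $\ell=1$ gives $e(X,Y)\leq2L_i^2pnm$. Together with \eqref{eq:eXY}, this yields $n/m\leq2^{i+j+2}L_i^2\leq4L_j^4$. By Claim 2 again, any $\ell\leq s$ distinct vertices of $X$ have at most $2L_j^2np^\ell\leq8L_j^6mp^\ell$ common neighbours in $Y$. This proves (v).
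\end{proof}

\section{Counting copies of $H_0$}

From now on we work in the graph $G$ given by Lemma \ref{lem:boxes}. We compute $\tau$ in $G[X,Y]$, after padding $X$ and $Y$ with isolated vertices to sizes $n$ and $m$. By Lemma \ref{lem:boxes}(i), the edge density is then $q\geq p/\log M\geq p^2$, and $m\geq\kappa^{\rho-2}$. Since $M\geq K$, any fixed power of $\log M$, and any constant, is smaller than a given positive power of $M$ once $K$ is large.

The codegree bound (iv) loses a factor $M^2$, which is more than we can afford. The next lemma shows that subgraph counts lose only a small power of $M$.

\begin{lemma}\label{lem:counts}
We have $\tau(H_0)=\Omega(p^{12f^2})$. If $M<Z$, then also
\begin{enumerate}
\item[{\rm(a)}] $\tau(J)\leq M^\delta p^{e(J)}$ for every subgraph $J$ of $H_0$, and
\item[{\rm(b)}] $\tau(H_0)\geq M^{-2\delta/3}p^{e(H_0)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
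The first assertion follows from Lemma \ref{lem:drc}, since $q\geq p^2$ and $e(H_0)+|A|\leq6f^2$.

Suppose that $M<Z$. Let $J'$ be a bipartite graph of bounded size with parts $(A',B')$, where $|A'|\leq3f^2$ and all vertices of $A'$ have degree at most $s$. We first show that
\begin{equation}\label{eq:crude}
\tau(J')=O\big(M^{6f^2}p^{e(J')}\big).
\end{equation}
Map $B'$ to $Y$ at random. The probability that the image has exactly $|B'|-i$ elements is $O(m^{-i})$. In that case, the neighbours of a vertex $u\in A'$ have at least $d_{J'}(u)-i$ distinct images. By (iv), a random image of $u$ is adjacent to all of them with probability at most $M^2p^{d_{J'}(u)-i}$. Hence
\[
\tau(J')=O\Big(M^{6f^2}p^{e(J')}\sum_{i=0}^{|B'|}\big(\kappa^{3f^2}/m\big)^i\Big),
\]
which gives \eqref{eq:crude}.

For (a), let $J'$ be obtained from $J$ by replacing each vertex in $B$ by $h$ twins. Its degrees on the other side are at most $3fh\leq s$. By Jensen's inequality and \eqref{eq:crude},
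\[
\tau(J)^h\leq\tau(J')=O\big(M^{6f^2}p^{he(J)}\big).
\]
This proves (a), since $6f^2/h<\delta/2$.

For (b), apply \eqref{eq:crude} to $H_0^{[h]}$, which has $e(H_0)+h|A|$ edges. By Lemma \ref{lem:drc},
\[
\tau(H_0)^{h-1}\geq\frac{\tau(H_0^{[1]})^h}{\tau(H_0^{[h]})}
=\Omega\Big(\frac{(p/\log M)^{h(e(H_0)+|A|)}}{M^{6f^2}p^{e(H_0)+h|A|}}\Big)
=\Omega\Big(\frac{p^{(h-1)e(H_0)}}{M^{6f^2}(\log M)^{6f^2h}}\Big).
\]
As $6f^2/(h-1)\leq\delta/2$, this proves (b).
\end{proof}

We next make sure that different vertices of $H_0$ use different boxes. Suppose that each box is given a colour from $V(H_0)$. For $u\in A$, let $V_u$ be the union of the boxes in $X$ of colour $u$. For $u\in B$, let $V_u$ be the union of the boxes in $Y$ of colour $u$. By a \emph{copy} we mean a homomorphism $\varphi$ from $H_0$ to $G$ with $\varphi(u)\in V_u$ for all $u$. The sets $V_u$ are disjoint, so copies are injective. Put
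\[
N=n^{|A|}m^{|B|}p^{e(H_0)}.
\]

\begin{lemma}\label{lem:copies}
The boxes can be coloured so that there are $\Omega(n^{|A|}m^{|B|}p^{12f^2})$ copies, and at least $2M^{-\delta}N$ copies if $M<Z$.
\end{lemma}

\begin{proof}
By (ii), the proportion of maps that send two vertices of $H_0$ to the same box is $O(\kappa^{30f^2}/m)$. Since $m\geq\kappa^{\rho-2}$, this is negligible compared with both lower bounds on $\tau(H_0)$ in Lemma \ref{lem:counts}. Colour the boxes independently and uniformly at random. Each homomorphism that uses $v(H_0)$ distinct boxes becomes a copy with probability $v(H_0)^{-v(H_0)}$. So some colouring has $\Omega(\tau(H_0)n^{|A|}m^{|B|})$ copies, and Lemma \ref{lem:counts} applies.
\end{proof}

\section{Finding the rooted power}

In this section we prove Theorem \ref{thm:main}. Fix a colouring as in Lemma \ref{lem:copies}. We will cut the boxes into cells of prescribed sizes, and find $t$ copies that agree on the roots, use the same cells and are otherwise disjoint.

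Call a family of reals $(b_v)_{v\in I}$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
1\leq b_v\leq M\kappa^{\rho-D_v}\ \mbox{ for }v\in I_A,\qquad
1\leq b_v\leq M'\kappa^{\rho-s}\ \mbox{ for }v\in I_B.
\end{equation}
Given an admissible family, we define the \emph{cells} of each $v\in I$. A cell of $v$ will have at most $b_v$ vertices and will lie in a single box. Note that cutting a set $T$ that meets $k$ boxes in this way takes at most $k+2|T|/b_v$ cells.

\begin{itemize}
\item Let $v\in I_B$. By (ii) and \eqref{eq:admissible}, $Y$ has at most $m/b_v$ boxes. So we can partition $V_v$ into at most $3m/b_v$ cells.
\item Let $v\in I_A$. Here the cells depend on the images of the $r_v$ roots adjacent to $v$. For each choice of these images, let $C_v$ be their common neighbourhood in $X$. By (ii) and \eqref{eq:admissible}, $X$ has at most $np^{r_v}/b_v$ boxes. So we can partition $V_v\cap C_v$ into at most $(np^{r_v}+2|C_v|)/b_v$ cells.
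\end{itemize}

A \emph{frame} consists of a homomorphism $\psi$ from $H_0[R_0]$ to $G$ with $\psi(u)\in V_u$ for all $u\in R_0$, together with one cell for each $v\in I$. For $v\in I_A$, the cell is taken from the partition determined by $\psi$. A copy \emph{lies in} the frame if it extends $\psi$ and maps each $v\in I$ into its cell. Every copy lies in exactly one frame. We say that two copies are \emph{separated} if they differ at every $v\in I$.

\begin{lemma}\label{lem:frame}
If some frame contains $t$ pairwise separated copies, then $G$ contains $H^t$.
\end{lemma}

\begin{proof}
The $t$ copies agree on $R_0$, and together they form $H_0^t$. For each $v\in I$, the $t$ images of $v$ lie in one box $D$, which has colour $v$. We map the $s$ deleted pendant roots at $v$ to $W_D$. Different vertices $v$ give different boxes, so by (iii) we obtain an embedding of $H^t$.
\end{proof}

When $M<Z$, we can count the frames accurately and discard the copies at which a cell of $I_B$ has too many common neighbours. Put $\beta=M^\delta$. A copy $\varphi$ is \emph{good} if the following holds for every $v\in I_B$ and every set $J\subseteq N_{H_0}(v)$ with $b_vp^{|J|}\geq1$:
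\begin{quote}
the cell containing $\varphi(v)$ has at most $\beta b_vp^{|J|}$ vertices that are adjacent to all of $\varphi(J)$.
\end{quote}
Let $e_B$ be the number of edges of $H_0$ that meet $I_B$.

\begin{lemma}\label{lem:good}
Suppose that $M<Z$. For every admissible family, there are at least $M^{-\delta}N$ good copies, and the number of frames is $O\big(M^\delta N\kappa^{e_B}/\prod_{v\in I}b_v\big)$.
\end{lemma}

\begin{proof}
Fix $v$ and $J$ as in the definition of a good copy, and put $x=b_vp^{|J|}\geq1$. We count the tuples $(\varphi,y_1,\dots,y_h)$ in which $\varphi$ is a copy and $y_1,\dots,y_h$ are distinct vertices of the cell containing $\varphi(v)$, other than $\varphi(v)$, that are adjacent to all of $\varphi(J)$. A copy that violates the condition for $v$ and $J$ gives at least $(\beta x-h)^h\geq(\beta x/2)^h$ tuples.

On the other hand, there are at most $m^{|B|}b_v^h$ choices for $\varphi|_B$ and $y_1,\dots,y_h$, and these vertices are all distinct. Applying (iv) to each vertex of $A$, we see that the number of tuples is at most
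\[
m^{|B|}b_v^h\cdot M^{2|A|}n^{|A|}p^{e(H_0)+h|J|}\leq M^{6f^2}Nx^h.
\]
Since $\beta^h=M^{16f^2}$, at most $2^hM^{-10f^2}N$ copies violate the condition. There are $O(1)$ choices for $v$ and $J$, so the first assertion follows from Lemma \ref{lem:copies}.

The number of frames is at most
\[
\frac{(3m)^{|I_B|}}{\prod_{v\in I}b_v}\ \sum_\psi\prod_{v\in I_A}\big(np^{r_v}+2|C_v|\big).
\]
Expand the last product. For $T\subseteq I_A$, the sum $\sum_\psi\prod_{v\in T}|C_v|$ is at most the number of homomorphisms from $H_0[R_0\cup T]$ to $G[X,Y]$ that respect the parts. We bound this by Lemma \ref{lem:counts}(a). The edges of $H_0$ that do not meet $I_B$ are those inside $R_0$ and those joining $I_A$ to $R_0$. So each of the $2^{|I_A|}$ terms is $O(M^\delta n^{|A|}m^{|B|-|I_B|}p^{e(H_0)-e_B})$, and the second assertion follows.
\end{proof}

{\noindent\bf Proof of Theorem \ref{thm:main}.} In view of \eqref{eq:lower}, we only need the upper bound. Suppose for a contradiction that $G$ does not contain $H^t$. Let $\mathcal C$ be any family of copies in a single frame. By Lemma \ref{lem:frame}, a maximal pairwise separated subfamily has fewer than $t$ members, and every member of $\mathcal C$ agrees with one of them at some $v\in I$. Hence
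\begin{equation}\label{eq:popular}
\mbox{for some $v\in I$, at least $|\mathcal C|/(ft)$ members of $\mathcal C$ agree at $v$.}
\end{equation}
Put $\Lambda=M^\theta$ and $\Lambda'=(M')^\theta$. Note that $Z^\theta=\kappa^{1/2}$. We consider three cases.

\medskip

{\bf Case 1.} $M\geq Z$. Take $b_v=Z$ for all $v\in I$, which is admissible. Trivially, there are at most $3^fn^{|A|}m^{|B|}Z^{-|I|}$ frames. By Lemma \ref{lem:copies}, some frame contains $\Omega(p^{12f^2}Z^{|I|})$ copies. At most $Z^{|I|-1}$ of them can agree at a given $v\in I$. So \eqref{eq:popular} gives $\kappa^{f^2}=p^{12f^2}Z=O(1)$, which is false for large $n$.

\medskip

{\bf Case 2.} $M<Z\leq M'$. Take $b_v=\Lambda$ for $v\in I_A$ and $b_v=\Lambda\kappa^{d_{H_0}(v)}$ for $v\in I_B$. By \eqref{eq:rv}, we have $d_{H_0}(v)\leq f-1+\rho-s$. Also $\Lambda\leq\kappa$ and $\kappa^f\leq M'$, so this family is admissible. Since $\prod_vb_v=\Lambda^{|I|}\kappa^{e_B}$, Lemma \ref{lem:good} gives a frame with $\Omega(M^{-2\delta}\Lambda^{|I|})$ good copies.

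Fix the image of one vertex of $I$, and count the good copies in this frame. Each other vertex of $I_A$ has at most $\Lambda$ possible images. Once these are chosen, each other vertex $v\in I_B$ has at most $\beta\Lambda$ possible images, by the definition of a good copy with $J=N_{H_0}(v)$. So at most $(\beta\Lambda)^{|I|-1}$ good copies agree at a given vertex. Now \eqref{eq:popular} gives
\[
\Lambda=O\big(M^{(f+1)\delta}\big)=O\big(\Lambda^{1/4}\big).
\]
This is false for large $K$, since $\Lambda\geq K^\theta$.

\medskip

{\bf Case 3.} $M'<Z$. This is the main case. We will choose the cell sizes so that a frame contains many copies on average, while a copy is unlikely to be movable on a proper subset of $I$.

By \eqref{eq:density}, Lemma \ref{lem:orient} applies to $F=H[I]$ with $\gamma_v=\rho-D_v$. Let $\sigma$ be the resulting function. Since $\Lambda\Lambda'\leq\kappa$, the interval $[\Lambda',\kappa/\Lambda]$ is non-empty. For an edge $e=uv$ of $F$ with $u\in I_A$ and $v\in I_B$, let $w(v,e)$ be the point of this interval closest to $\kappa^{\sigma(v,e)}$, and let $w(u,e)=\kappa/w(v,e)$. Then
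\begin{equation}\label{eq:w}
\Lambda\leq w(u,e)\leq\Lambda\kappa^{\sigma(u,e)},\qquad
\Lambda'\leq w(v,e)\leq\Lambda'\kappa^{\sigma(v,e)},\qquad
w(u,e)w(v,e)=\kappa.
\end{equation}
Fix a vertex $v_0\in I_A$ and define
\[
b_v=\prod_{e\in E(F):\,e\ni v}w(v,e)\cdot
\left\{\begin{array}{ll}
\Lambda^{1/2}&\mbox{if }v=v_0,\\
1&\mbox{if }v\in I_A\setminus\{v_0\},\\
\kappa^{r_v}&\mbox{if }v\in I_B.
\end{array}\right.
\]
By \eqref{eq:w}, we have $b_v\leq\Lambda^f\kappa^{\rho-D_v}$ for $v\in I_A$ and $b_v\leq(\Lambda')^f\kappa^{\rho-s}$ for $v\in I_B$. As $\theta f\leq1$, the family is admissible. Moreover, $\prod_vb_v=\Lambda^{1/2}\kappa^{e_B}$.

For $\emptyset\neq S\subsetneq I$, an \emph{$S$-flower} is an ordered $h$-tuple of good copies that lie in a common frame, agree outside $S$, and are pairwise different at every vertex of $S$. A \emph{flower} is an $S$-flower for some such $S$. We bound the number of flowers from below and from above.

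\medskip

{\bf Claim 1.} There are $\Omega(M^{-\delta}N)$ flowers.

\medskip

{\noindent\it Proof of Claim 1.} By Lemma \ref{lem:good}, there are at least $M^{-\delta}N$ good copies and $O(M^{\delta-\theta/2}N)$ frames. Let $k=\max\{h,t\}$. Within a frame, identify each good copy $\varphi$ with the set $\varphi(I)$. By Lemma \ref{lem:sunflower}, we can remove sunflowers with $k$ members one at a time until at most $f!\,k^f$ good copies remain in the frame. Since $\theta/2>2\delta$ and $K$ is large, we remove $\Omega(M^{-\delta}N)$ sunflowers in total, and no two of them share a copy.

The sets $V_v$ are disjoint. So the members of a sunflower agree on a proper subset of $I$ and are pairwise different at the other vertices of $I$. This subset is non-empty by Lemma \ref{lem:frame}. Thus any $h$ members of a removed sunflower form a flower. \qed

\medskip

{\bf Claim 2.} For every $\emptyset\neq S\subsetneq I$, there are $O(N/M)$ $S$-flowers.

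\medskip

{\noindent\it Proof of Claim 2.} Put $M_*=M'$ if some vertex of $I_B\setminus S$ has a neighbour in $S$, and $M_*=M$ otherwise. Write $n_v=n$ for $v\in A$ and $n_v=m$ for $v\in B$. We choose an $S$-flower in five steps. Every set of vertices to which we apply (iv) or (v) consists of at most $3fh\leq s$ distinct vertices.

\begin{enumerate}
\item Choose the images of the roots in $B$. There are at most $m$ choices for each.

\item Choose the cell of each $v\in S$. There are at most $3m/b_v$ choices if $v\in I_B$. If $v\in I_A$, then the images of its root neighbours are already known, and (iv) gives $|C_v|\leq M^2np^{r_v}$. So there are at most $3M^2np^{r_v}/b_v$ choices.

\item Choose the restriction to $S$ of each of the $h$ copies. A vertex $v\in S\cap I_A$ has at most $b_v$ possible images. For $v\in S\cap I_B$, let $J=N_{H_0}(v)\cap S$. Then $|J|<f<r_v$, so $b_vp^{|J|}\geq1$. As the copy is good, $v$ has at most $\beta b_vp^{|J|}$ possible images once the images of $J$ are chosen. Altogether there are at most $\big(\beta^fp^{e(F[S])}\prod_{v\in S}b_v\big)^h$ choices.

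\item Choose the image of each $v\in I_B\setminus S$. If $v$ has no neighbour in $S$, then there are at most $m$ choices. If it has $j\geq1$ neighbours in $S$, then $M_*=M'$ and its image is adjacent to $hj$ distinct known vertices of $X$. By (v), there are at most $M_*^6mp^{hj}$ choices.

\item Choose the image of each $u\in A\setminus S$, including the roots in $A$. If $u$ has $j$ neighbours in $S$ and $j'$ neighbours outside $S$, then (iv) leaves at most $M^2np^{hj+j'}$ choices.
\end{enumerate}

Let $e_S$ be the number of edges of $F$ that meet $S$, plus $\sum_{v\in S\cap I_B}r_v$. In the product of the above bounds, each of these $e_S$ edges contributes $p^h$, and every other edge of $H_0$ contributes $p$. Each vertex $v$ of $H_0$ contributes $n_v$, and each vertex of $A$ contributes one factor $M^2$. Hence the number of $S$-flowers is at most
\begin{equation}\label{eq:flowers}
3^f\,\beta^{fh}M^{6f^2}M_*^{6f}\,N\Big(p^{e_S}\prod_{v\in S}b_v\Big)^{h-1}.
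\end{equation}

We now evaluate the last bracket. The factors $\kappa^{r_v}$ cancel against the root edges counted in $e_S$. By \eqref{eq:w}, an edge of $F$ inside $S$ contributes $1$, while an edge $e=uv$ of $F$ with $v\in S$ and $u\notin S$ contributes $p\,w(v,e)=1/w(u,e)$. Since $F$ is connected, there is at least one edge of the second kind. Each has $w(u,e)\geq\Lambda$. If $M_*\neq M$, then one of them has $u\in I_B$, and hence $w(u,e)\geq\Lambda'$. In either case,
\[
p^{e_S}\prod_{v\in S}b_v\leq\Lambda^{1/2}M_*^{-\theta}\leq M_*^{-\theta/2}.
\]
Since $\delta fh=16f^3$, $\theta h=128f^3$ and $M\leq M_*$, the bound \eqref{eq:flowers} is at most
\[
3^fN\,M_*^{16f^3+6f^2+6f-63f^3}\leq3^fN/M.
\]
This proves Claim 2. \qed

\medskip

There are fewer than $2^f$ choices for $S$. So Claims 1 and 2 give $M^{1-\delta}=O(1)$, which is false because $M\geq K$ is large. This contradiction completes the proof of Theorem \ref{thm:main}. \qed

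\medskip

Theorem \ref{thm:main} also has consequences for exponents far from $2$. For a connected bipartite graph $J$, let $J_k$ be obtained by replacing each edge with a path of length $k$ and adding two new vertices, one joined to each original part. It is shown in \cite[Theorem 1.3]{CJ+} that $\ex(n,J)=O(n^{2-\alpha})$, where $0\leq\alpha\leq1$, implies $\ex(n,J_k)=O(n^{1+1/(k+\alpha)})$. It is also shown in \cite[Section 2.2]{CJ+} that if $H$ is a connected balanced rooted bipartite graph with $\rho(H)\geq1$, then $(H^t)_k$ is the $t$th power of a balanced rooted graph whose density $\rho'$ satisfies $2-1/\rho'=1+1/(k+1/\rho(H))$. Hence, if such an $H$ satisfies the hypothesis of Theorem \ref{thm:main}, then
\[
\ex\big(n,(H^t)_k\big)=\Theta\big(n^{1+1/(k+1/\rho(H))}\big)
\]
for every $k\geq1$ and all sufficiently large $t$.

We have not tried to optimize the exponent $6$ in Theorem \ref{thm:main}. It would be interesting to know whether the number of pendant roots needed in Corollary \ref{cor:F} can be bounded in terms of the maximum degree of $F$ alone.

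\end{document}
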